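# The adaptivity gap of the asymmetric a priori TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the asymmetric a priori TSP, each of $n$ customers in a directed metric space is active independently with a known probability. A tour is fixed in advance and later shortcut to the active customers. The adaptivity gap compares the best such tour with a tour that is optimized after the active customers are known. The gap was known to lie between $\Omega(n^{1/4}/\log n)$ and $O(\sqrt n)$.

We determine its exponent: the gap is $O(n^{1/3})$ and $\Omega((n/\log n)^{1/3})$. For every $\varepsilon>0$ we also give a polynomial-time $O(n^\varepsilon)$-approximation algorithm, improving on $O(\sqrt n)$. The proofs adapt to directed distances the analysis of sampled master tours that Blauth, Neuwohner, Puhlmann and Vygen developed for the symmetric problem.

## 1 Introduction

When demand is random, one can reoptimize the route every day or keep one route and skip whoever is absent. This paper asks how much the second policy loses when distances are directed.

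An instance of the *asymmetric a priori TSP* consists of a set $V$ of $n$ customers, distances $c:V\times V\to\mathbb Q_{\ge0}$, and probabilities $p:V\to(0,1]$. The distances satisfy $c(v,v)=0$ and the triangle inequality, but need not be symmetric. The active set $A$ contains each $v$ independently with probability $p(v)$. We call $p(U)=\sum_{v\in U}p(v)$ the *mass* of $U$, and write $m=p(V)$.

A tour $T$ is a cyclic order of $V$, and $T[A]$ is its restriction to $A$. Let $\mathrm{TSP}(X)$ be the length of a shortest tour of $X$, which is zero if $|X|\le1$. Define
$$\mathrm{OPT}=\min_T\mathbb E\,[c(T[A])],\qquad \mathrm{POST}=\mathbb E\,[\mathrm{TSP}(A)].$$
The *adaptivity gap* is the supremum of $\mathrm{OPT}/\mathrm{POST}$ over instances with at most $n$ customers and $\mathrm{POST}>0$.

For symmetric distances, the gap is at most 3 by the work of Shmoys and Talwar [10]. They build a *master tour* on a random sample and serve all other customers by round trips from it. Blauth, Neuwohner, Puhlmann and Vygen [3] treated the sampling rate as a free parameter and obtained a 3.1-approximation algorithm.

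The asymmetric problem was studied by Christalla, Puhlmann and Traub [4]. They proved that the gap is $\Omega(n^{1/4}/\log n)$ and $O(\sqrt n)$. They gave an $O(\sqrt n)$-approximation in polynomial time and a polylogarithmic approximation in quasi-polynomial time. To our knowledge, these are the best previous bounds.

### 1.1 Motivating questions

Suppose that one customer is always active and all others have probability $1/k$. Two extreme master tours are easy to analyze.

If everybody is on the master tour, we pay at most $k\cdot\mathrm{POST}$, because the other customers split into $k$ random parts that are each distributed like the active set. If only the always-active customer is on it, the round trips cost $O(1+n/k)\cdot\mathrm{POST}$. The better choice loses a factor $O(\sqrt n)$.

Intermediate rates do not obviously help, since one directed round trip can be as long as a whole tour. This raises three questions.

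1. Can sampling beat $\sqrt n$ if customers are attached in another way?
2. How fast does the adaptivity gap grow?
3. Can a polynomial-time algorithm have an approximation ratio below the gap?

### 1.2 Our results

Our upper bound is proved in Section 2.

**Theorem 1.** *Let $k$ be a positive integer such that the customers with $p(v)<1/k$ have total mass at most $k^2$. A randomized algorithm with polynomial expected running time finds a tour of expected cost $O(k)\cdot\mathrm{POST}$.*

The hypothesis holds for $k=\lceil n^{1/3}\rceil$, for $k=\lceil\sqrt m\,\rceil$, and for $k=\lceil1/\min_vp(v)\rceil$. Section 3 shows that the dependence on $k$ is optimal.

**Theorem 2.** *For every integer $k\ge2$ there is an instance with $k^3\lceil\ln k\rceil$ customers, each of probability $1/k$, in which $\mathrm{OPT}\ge\frac{k}{44}\,\mathrm{POST}>0$.*

**Corollary 3.** *The adaptivity gap is $O(n^{1/3})$ and $\Omega((n/\log n)^{1/3})$. For instances with at most $m\ge2$ active customers in expectation, it is $O(\sqrt m)$ and $\Omega(\sqrt{m/\log m})$.* ∎

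Section 4 answers the third question.

**Theorem 4.** *For every fixed $\varepsilon>0$, a randomized polynomial-time algorithm finds a tour of expected cost $O(n^\varepsilon)\cdot\mathrm{OPT}$.*

Both algorithms use a *depot* $r\in V$. Let
$$L=\mathbb E\,[\mathrm{TSP}(A\cup\{r\})].$$
For a sequence $\sigma$ of distinct customers other than $r$, let $\mathrm{cost}(\sigma)$ be the expected length of the walk that leaves $r$, visits the active members of $\sigma$ in order, and returns to $r$. The next lemma is proved in Section 5.

**Lemma 5.**

1. *Every tour has expected cost at most $(m+2)^2\,\mathrm{POST}$.*
2. *If $m\ge2$, we can find a depot with $L\le17\,\mathrm{POST}$ in polynomial time.*
3. *Every ordering $\sigma$ of a set $U\subseteq V\setminus\{r\}$ has $\mathrm{cost}(\sigma)\le(p(U)+1)L$.*

By part 1 we may assume $m\ge2$, and we fix a depot as in part 2. Shortcutting never increases length, so all expected costs are monotone in the probabilities. For the same reason,
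$$\mathrm{cost}(\sigma\sigma')\le\mathrm{cost}(\sigma)+\mathrm{cost}(\sigma').\tag{1}$$
It therefore suffices to partition $V\setminus\{r\}$ into sequences of small total cost.

We use a polynomial-time $\alpha$-approximation algorithm for the asymmetric TSP. By [11, 12] we may take $\alpha=23$.

### 1.3 Our techniques

We take two ideas from [3].

The first is to view a customer as many copies of tiny probability, and to sample at whatever rate suits the analysis. In the symmetric case one should sample less than the activation probabilities suggest. Here we sample much more, using up to $O(k)$ master tours.

The second is to add up the distances between all customers that are the same number of hops apart on a tour. These sums are subadditive in the number of hops, and they determine the expected cost when probabilities are uniform. They drive our lower bound. Together with the equidistant master tours of [3], they also drive Section 4.

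For Theorem 1, we replace round trips by *slots*. A slot is a short segment of a master tour, and a customer fits into it if passing through that customer is no longer than the segment. One active customer per slot is free, and each further one costs another lap. With $\Theta(m)$ slots of mass $1/\sqrt m$ each, one lap in expectation up to a constant factor serves mass $\Theta(\sqrt m)$.

The difficulty is to show that enough customers fit, because the tour depends on the sample in an uncontrolled way. We describe the slots by only one ninth of the sample and test them on the rest. This is a sample compression argument in the sense of Littlestone and Warmuth [8].

Our lower bound uses a layered instance, as does the one in [4], with different proportions. Section 4 follows the outline of [4]: hop costs, directed low-diameter decompositions, and covering by paths in an acyclic digraph. Those ideas are theirs. We add a version that needs only $O(1/\varepsilon)$ scales, and we join the pieces by a sampled master tour.

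### 1.4 Further related work

A priori routing goes back to Jaillet [7] and Bertsimas [2]. A constant guarantee for the symmetric problem was also found by Garg, Gupta, Leonardi and Sankowski [5]. For symmetric distances and arbitrary distributions, see [6, 9].

## 2 Upper bound on the adaptivity gap

Call $v\ne r$ *heavy* if $p(v)\ge1/k$, and *light* otherwise. The heavy customers get one ordinary tour. The light customers are removed in rounds.

### 2.1 One round of the sampling algorithm

Let $U$ be the set of remaining light customers, and suppose that $w=p(U)\ge512$. Put
$$K=\lfloor w/18\rfloor\ge w/19,\qquad \mu=w^{-1/2}.$$
Since $w\le k^2$, every $v\in U$ has $p(v)<\mu$.

1. Draw $s_1,\dots,s_{9K}$ independently from $U$, choosing $v$ with probability $p(v)/w$. Treat repeated samples as separate points at distance zero.
2. Compute an $\alpha$-approximate tour of $r$ and the samples, and let $\ell$ be its length. Let $y_0=r$, and let $y_i$ be the $(9i)$-th sample after $r$ on this tour. The segment from $y_{i-1}$ to $y_i$ has eight inner samples. Let $\ell_i$ be its length.
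3. For $i=1,\dots,K$, sort $U\setminus(X_1\cup\dots\cup X_{i-1})$ by increasing $c(y_{i-1},v)+c(v,y_i)$, breaking ties by a fixed order. Let $X_i$ be the shortest prefix of mass at least $\mu$.
4. Call $i$ *good* if $c(y_{i-1},v)+c(v,y_i)\le\ell_i$ for all $v\in X_i$. If fewer than $K/2$ indices are good, start again. Otherwise output the sequence $\sigma$ that lists the sets $X_i$ with good $i$ one after another.

We have $\mu\le p(X_i)<2\mu$ and $2K\mu\le w$, so step 3 never runs out of customers.

### 2.2 Analyzing one round

**Lemma 6.** *In each attempt, $\mathbb E[\ell]\le2\alpha L$.*

*Proof.* Extend the samples to an infinite independent sequence, and let $M$ be an independent Poisson variable of mean $w$. The set $\{s_1,\dots,s_M\}$ contains each $v\in U$ independently with probability $1-e^{-p(v)}\le p(v)$. Hence
$$L\ge\mathbb E[\mathrm{TSP}(\{r,s_1,\dots,s_M\})]\ge\mathbb P[M\ge9K]\cdot\mathbb E[\mathrm{TSP}(\{r,s_1,\dots,s_{9K}\})].$$
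Since $9K\le w/2$, Chebyshev's inequality gives $\mathbb P[M<9K]\le4/w\le1/2$. ∎

**Lemma 7.** *Each attempt succeeds with probability at least $3/4$.*

*Proof.* Fix a tuple $\mathbf j=(j_1,\dots,j_K)$ of distinct indices in $\{1,\dots,9K\}$. Let $X(\mathbf j)$ be the union of the sets that step 3 would produce with $y_i=s_{j_i}$.

This set depends only on these $K$ samples. Given them, each of the other $8K$ samples lies in $X(\mathbf j)$ independently with probability at most $2K\mu/w\le\mu$. So the probability that at least $4K$ of them do is at most
$$2^{8K}\mu^{4K}=(256/w^2)^K.$$
There are at most $(9K)^K\le(w/2)^K$ tuples. The probability that this happens for some tuple is thus at most $(128/w)^K\le1/4$.

Suppose it happens for none. Then fewer than $4K$ inner samples of the computed tour lie in $X=X_1\cup\dots\cup X_K$.

If segment $i$ has an inner sample $s\notin X$, then $s$ was available for $X_i$ and was not chosen. Every $v\in X_i$ then satisfies
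$$c(y_{i-1},v)+c(v,y_i)\le c(y_{i-1},s)+c(s,y_i)\le\ell_i,$$
so $i$ is good. Each index that is not good therefore accounts for eight inner samples in $X$, and there are fewer than $K/2$ such indices. ∎

**Lemma 8.** *The output $\sigma$ has mass at least $\sqrt w/38$, and $\mathrm{cost}(\sigma)\le\frac{10}9\ell$.*

*Proof.* The mass is at least $K\mu/2\ge\sqrt w/38$.

For good $i$, let $Z_i=|A\cap X_i|$. Follow the master tour from $r$. If $Z_i\ge1$, replace segment $i$ by the path from $y_{i-1}$ through the first active customer of $X_i$ to $y_i$. This path has length at most $\ell_i$. For each further active customer of $X_i$, return to $y_{i-1}$ along the rest of the master tour and do the same again.

This walk serves the active customers in the order of $\sigma$. Its length is at most $\ell\,(1+\sum_i\max\{Z_i-1,0\})$. Moreover,
$$\mathbb E[\max\{Z_i-1,0\}]\le\mathbb E\binom{Z_i}2\le\frac{p(X_i)^2}2\le\frac2w,$$
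and $2K/w\le1/9$. ∎

### 2.3 Proof of Theorem 1

Split the heavy customers into $k$ parts, assigning each one independently and uniformly. By monotonicity, each part together with $r$ has a tour of expected length at most $L$. Joining these tours at $r$ shows that all heavy customers have a tour of length at most $kL$. We compute one of length at most $\alpha kL$.

For the light customers, run rounds until the remaining mass is below 512. If a round reduces the mass from $w$ to $w'$, Lemma 8 gives
$$\sqrt w-\sqrt{w'}\ge\frac{w-w'}{2\sqrt w}\ge\frac1{76}.$$
Initially $\sqrt w\le k$, so there are at most $76k$ rounds.

Whatever happened in earlier rounds, Lemmas 6–8 bound the expected cost of a round by $\frac{10}9\cdot\frac43\cdot2\alpha L\le3\alpha L$. By Lemma 5(3), the final remainder costs at most $513L$ in any order. Using (1), the total is at most
$$(229\alpha k+513)L=O(k)\cdot\mathrm{POST}.$$
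There are at most $n$ rounds, and each takes at most $4/3$ attempts in expectation. ∎

## 3 Lower bound on the adaptivity gap

### 3.1 Aggregating distances by hops

Fix a positive integer $k$ and a cyclic order $T=(v_0,\dots,v_{N-1})$, with indices taken modulo $N$. Following [3], define
$$C_\Delta=\sum_{i=0}^{N-1}c(v_i,v_{i+\Delta}),\qquad B=B(T)=\sum_{\Delta=1}^kC_\Delta.$$

**Lemma 9.**

1. *We have $C_\Delta\le2B/\Delta$ for $1\le\Delta\le k$, and $C_\Delta\le8B\Delta/k^2$ for $\Delta\ge k$.*
2. *If $N\ge k$ and every $v_i$ has probability $1/k$, then $\mathbb E[c(T[A])]\ge B/(ek^2)$.*

*Proof.* The triangle inequality gives $C_{\Delta+\Delta'}\le C_\Delta+C_{\Delta'}$. For $\Delta\le k$, sum $C_\Delta\le C_i+C_{\Delta-i}$ over $i=1,\dots,\Delta$ to get $\Delta C_\Delta\le2B$.

For $\Delta\ge k$, split $\Delta$ into $\lceil\Delta/k\rceil\le2\Delta/k$ integers that are as equal as possible. Each lies between $k/2$ and $k$, and so contributes at most $4B/k$.

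For part 2, let $1\le\Delta\le k$ and $\Delta<N$. The arc $(v_i,v_{i+\Delta})$ belongs to $T[A]$ with probability $k^{-2}(1-1/k)^{\Delta-1}\ge1/(ek^2)$. The only other possible term of $B$ is $C_N=0$. ∎

### 3.2 Proof of Theorem 2

Let $\lambda=\lceil\ln k\rceil$. Take $k^2$ layers of $\lambda k$ customers each, so that $n=\lambda k^3$. Let $h(v)\in\{1,\dots,k^2\}$ be the layer of $v$. For $u\ne v$, set
$$c(u,v)=\begin{cases}0&\text{if }h(u)<h(v),\\1&\text{otherwise.}\end{cases}$$
The relation $h(u)<h(v)$ is transitive, so the triangle inequality holds. Every customer has probability $1/k$. Two active customers force a tour of length at least 1, so $\mathrm{POST}>0$.

*The a posteriori cost.* Let $Y_j$ count the active customers in layer $j$. We can split $A$ into $\max_jY_j$ sets with at most one customer per layer. Each set is traversed for free, so $\mathrm{TSP}(A)\le\max_jY_j$. By Jensen's inequality,
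$$\mathrm{POST}\le\ln\sum_j\mathbb E[e^{Y_j}]\le2\ln k+(e-1)\lambda\le4\lambda.$$

*The a priori cost.* Let $T=(v_0,\dots,v_{n-1})$ be any tour. Call position $i$ *clean* if
$$c(v_{i-\Delta},v_i)=c(v_i,v_{i+\Delta})=0\qquad\text{for }\Delta=1,\dots,k.$$
The number $B$ counts the arcs of length 1 that span at most $k$ hops. So at least $n-2B$ positions are clean.

Let $q_i$ be the number of clean positions among $i+1,\dots,i+k$. We claim that
$$h(v_{i+k})-h(v_i)\ge q_i-k^2c(v_i,v_{i+k}).\tag{2}$$
If $q_i\ge1$, the layer increases strictly from $v_i$ through these clean positions, and it does not decrease from the last of them to $v_{i+k}$. The left-hand side is then at least $q_i$. If $q_i=0$, the left-hand side is positive when $c(v_i,v_{i+k})=0$, and it is always greater than $-k^2$. This proves (2).

Sum (2) over all $i$. The left-hand sides cancel, so Lemma 9(1) yields
$$0\ge k(n-2B)-k^2C_k\ge k(n-2B)-2kB.$$
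Thus $B\ge n/4$. By Lemma 9(2), $\mathrm{OPT}\ge\lambda k/(4e)$, and hence $\mathrm{OPT}/\mathrm{POST}\ge k/(16e)>k/44$. ∎

## 4 Beating the adaptivity gap in polynomial time

Let $\delta=\varepsilon/7$ and $\beta=\lceil n^\delta\rceil$. In this section hidden constants may depend on $\varepsilon$, and $n$ is sufficiently large.

If $c$ is not identically zero, then $\mathrm{OPT}\ge\min_vp(v)^2\cdot\max c$. After scaling by a number of polynomial bit length, we may therefore assume that $c$ is integral and $\mathrm{OPT}\ge n$.

### 4.1 Reducing to uniform probabilities

For each integer $a\ge0$ with $\beta^a\le n$, let *class $a$* consist of the customers $v\ne r$ with $\beta^{-a-1}<p(v)\le\beta^{-a}$. There are $O(1)$ classes. The remaining customers other than $r$ have mass at most 1, and cost at most $2L$ by Lemma 5(3). By (1), we can handle each class separately.

Fix a class $a$ and let $k=\beta^a$. For upper bounds on costs, we may raise all its probabilities to $1/k$.

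Let $T^*$ be an optimum tour, and let $U$ be a subset of the class with $|U|\ge k$. Raising the probabilities multiplies the probability that a given arc occurs in $T^*[A\cap U]$ by at most $\beta^2$. So Lemma 9(2) gives
$$B(T^*[U])\le e\beta^2k^2\,\mathrm{OPT}.\tag{3}$$

### 4.2 A linear order that contains a cheap cycle

We need the following directed low-diameter decomposition.

**Theorem 10** (Bernstein, Nanongkai and Wulff-Nilsen [1]). *Given an $n$-vertex digraph with nonnegative integer arc lengths $c$ and a positive integer $D$, a randomized polynomial-time algorithm removes arcs such that:*

- *any two vertices in one strongly connected component of the remaining digraph are at distance at most $D$ in the original digraph, in both directions;*
- *each arc $e$ is removed with probability $O(c(e)\log^2n/D+n^{-10})$.*

For a linear order $\pi$, let $\pi[W]$ be the cyclic order that it induces on $W$.

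**Lemma 11.** *Let $T$ be a cyclic order of a set $U$ with $N=|U|\ge\beta k$. Let $\rho$ be a positive integer with $B(T)\le\rho Nk$. Without knowing $T$, we can sample in polynomial time a linear order $\pi$ of $U$ with the following property. With probability at least $1/2$, there is a set $W\subseteq U$ whose size is a positive multiple of $k$ and for which*
$$B(\pi[W])=O(\beta^2\rho\log^3n)\cdot k|W|.$$

*Proof.* Let $J=\lfloor\log_\beta N\rfloor$, so $a+1\le J\le1/\delta$. For a large constant $\gamma$, put
$$D=\lceil\gamma\beta\rho\log^3n\rceil,\qquad D_j=\beta^{|j-a|}D\quad(0\le j\le J).$$

*The order.* For each distinct value $D_j$, apply Theorem 10 to the complete digraph on $V$, and number the resulting components in topological order. Give every customer the vector of its component numbers, largest scale first. Let $\pi$ sort $U$ lexicographically by these vectors.

Let $\kappa_j(v)$ be the prefix of the vector of $v$ that belongs to scales at least $D_j$. Then:

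- (a) If $u$ precedes $v$ in $\pi$, then $\kappa_j(u)\le\kappa_j(v)$.
- (b) If $\kappa_j(u)=\kappa_j(v)$, then $c(u,v)\le D_j$.
- (c) $\mathbb P[\kappa_j(u)>\kappa_j(v)]=O(c(u,v)\log^2n/D_j+n^{-10})$.

For (c), note that the event requires $(u,v)$ to be removed at one of the $O(1)$ scales that are at least $D_j$.

*Good indices.* Write $T=(v_0,\dots,v_{N-1})$. Choose $s$ uniformly modulo $N$ and put $z_x=v_{s+x}$.

A *$j$-block* is an interval $\{x,\dots,x+\beta^j-1\}\subseteq\{0,\dots,\beta^J-1\}$ with $x$ divisible by $\beta^j$. Its *start* is $z_x$ and its *end* is $z_{x+\beta^j}$. The *$j$-arcs* of an index $i$ are:

- the arc from the start of its $j$-block to $z_i$, and the arc from $z_i$ to the end of that block;
- if $j<J$, the $\beta$ arcs from start to end of the $j$-blocks inside its $(j+1)$-block.

By Lemma 9(1), an arc $(z_x,z_{x+\Delta})$ with $\Delta\ge1$ has expected length at most $8\rho\max\{k/\Delta,\Delta/k\}$.

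Choose $i$ uniformly as well. Its first two $j$-arcs span a uniformly distributed number of hops up to $\beta^j$, and the others span exactly $\beta^j$ hops. So its $j$-arcs have expected total length $O(\beta\rho\log n)\cdot\beta^{|j-a|}$. The arc $(z_{\beta^J},z_0)$ can be viewed as spanning $2N-\beta^J$ hops, so its expected length is at most $16\rho\beta^{J+1-a}$.

Call $i$ *good* if $c(z_{\beta^J},z_0)\le D_J$ and if, for every $j$, its $j$-arcs have total length at most $D_j$ and $\kappa_j$ decreases along none of them. By Markov's inequality and (c), $i$ is good with probability at least $3/4$ when $\gamma$ is large. Hence, with probability at least $1/2$ over $\pi$, there is an $s$ for which at least half of the indices are good. Fix such $\pi$ and $s$.

*Choosing $W$.* Call a $j$-block *closable* if the distance from its end to its start is at most $D_j$. The $J$-block is closable. Assign each good index to the smallest closable block that contains it and has level at least $a+1$. By averaging, some block $G$, of level $g\ge a+1$, receives at least $\beta^g/(2J)$ indices.

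We thin out these indices for $j=g-1,\dots,a+1$. In each $(j+1)$-block, list the $j$-blocks that still contain one of them. Delete the indices in the odd-numbered or in the even-numbered blocks, whichever are fewer. No listed block is closable, by the choice of $G$. So any two surviving $j$-blocks of the same $(j+1)$-block have a nonclosable $j$-block between them.

At least $\beta^g/(2^{J+1}J)\ge k$ indices survive. Discard at most half of them so that their number is a multiple of $k$. Let $W$ consist of the corresponding customers, which are distinct because $\beta^J\le N$. Then $|W|=\Omega(\beta^g)$.

*Distances within $W$.* Say that $u,v\in W$ *split at level $j$* if they lie in the same $(j+1)$-block but in different $j$-blocks. Suppose that they do, and that $u$ precedes $v$ in $\pi$. We claim that
$$c(u,v)\le2D_j,\quad\text{and if }j\ge a+1,\text{ then }u\text{ has the smaller index.}\tag{4}$$

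The $j$-arcs of the two customers contain a path from the one with smaller index to the other. This path has length at most $2D_j$, and $\kappa_j$ does not decrease along it. If $u$ has the smaller index, we are done.

Otherwise (a) forces $\kappa_j$ to be constant on the path, and (b) gives $c(u,v)\le D_j$. If $j\ge a+1$, the path contains the start and end of a nonclosable $j$-block. By (b), these have different values of $\kappa_j$, so this case cannot occur. This proves (4).

*The cost of $\pi[W]$.* Activate each customer of $W$ with probability $1/k$. All arcs of the shortcut tour but one go forward in $\pi$.

- For $j\le a$, at most $|W|\beta^{j+1}$ pairs split at level $j$. Each is a forward arc with probability at most $k^{-2}$. By (4), they contribute at most $2\beta D|W|/k$ in expectation.
- For $a+1\le j<g$, (4) shows that $\pi$ lists $W$ one $j$-block after another. At most $\beta^{g-j}$ forward arcs split at level $j$, and they contribute at most $2D\beta^{g-a}$.
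- The one backward arc can be routed through the end and the start of $G$. Its length is at most $3D_g=3D\beta^{g-a}$.

There are $O(1)$ levels, and $\beta^{g-a}=O(|W|/k)$. The expected cost is therefore $O(\beta D|W|/k)$. Lemma 9(2) turns this into the stated bound on $B(\pi[W])$. ∎

### 4.3 Finding a cheap cycle

We now replace $B$ by an objective that dynamic programming can minimize.

Consider a sequence $\sigma=(u_0,\dots,u_{t-1})$ of distinct customers, where $t$ is a positive multiple of $k$, and put $u_t=u_0$. For $0\le j\le a$, the customers whose index is divisible by $\beta^j$ are the *$j$-anchors*. They divide $\sigma$ into $j$-blocks as before.

For an index $i$, let $i_j^-=\beta^j\lfloor i/\beta^j\rfloor$ and $i_j^+=i_j^-+\beta^j$. Define
$$F_j=\sum_{i=0}^{t-1}\Big(c(u_{i_j^-},u_i)+c(u_i,u_{i_j^+})\Big),\qquad F(\sigma)=\sum_{j=0}^a\beta^jF_j.$$

**Lemma 12.**

1. *Some rotation $\sigma'$ of $\sigma$ has $F(\sigma')\le2(a+1)B(\sigma)$.*
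2. *Let $x$ be a uniformly random member of $\sigma$, and activate all members with probability $1/k$. There is a closed walk from $x$ that serves the active members in an order depending only on $\sigma$ and $x$, and has expected length at most $4\beta^2F(\sigma)/k^2$.*

*Proof.* Averaged over all rotations, $F_j$ equals
$$\beta^{-j}\sum_{\Delta=0}^{\beta^j-1}(C_\Delta+C_{\beta^j-\Delta})\le2B(\sigma)/\beta^j.$$
This gives part 1.

For part 2, the triangle inequality shows that the cycle through the $j$-anchors has length at most $F_j/\beta^j$.

Consider one lap through all $a$-anchors and all active members, in cyclic order. Arcs between consecutive anchors contribute at most $F_a/k$. Arcs between an anchor and an active member contribute at most $F_a/k$ in expectation. Every other arc joins two active members that split at some level $j<a$.

Route each pair that splits at level $j$ through the $j$-anchors between its two members. Every customer is in at most $\beta^{j+1}$ such pairs, and every $(j+1)$-block contains at most $\beta^{2j+2}$ of them. Their distances therefore sum to at most
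$$\beta^{j+1}F_j+\beta^{2j+2}F_j/\beta^j\le2\beta^{j+2}F_j.$$
Each pair is active with probability $k^{-2}$.

The walk goes from $x$ to the next $a$-anchor and makes this lap. It then follows the $a$-anchors to the start of the block of $x$ and returns to $x$. The extra steps cost at most $F_a/t+F_a/k\le2F_a/k$ in expectation. The total is at most
$$\frac{4F_a}k+\frac{2\beta^2}{k^2}\sum_{j<a}\beta^jF_j\le\frac{4\beta^2F(\sigma)}{k^2}.\qquad∎$$

**Lemma 13.** *Given $\pi$ and $t$, we can minimize $F$ over all rotations of all $\pi[W]$ with $|W|=t$ in time $n^{O(a+1)}$, times a polynomial in the input size.*

*Proof.* Enumerate $u_0$ and rotate $\pi$ so that it starts there. We must choose an increasing sequence in the rotated order.

The state at index $i$ records $u_i$ and the customers $u_{i_j^-},u_{i_j^+}$ for $j=0,\dots,a$. It determines the contribution of $i$ to $F$. A transition chooses $u_{i+1}$ later than $u_i$, except that $u_t=u_0$. For every $j$ with $\beta^j\mid i+1$, it checks that $u_{i+1}$ is the recorded next $j$-anchor and guesses the following one.

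This is a shortest path problem in an acyclic digraph with $n^{O(a+1)}$ states. ∎

### 4.4 Proof of Theorem 4

Let $U$ initially be the whole class. While $N=|U|\ge\beta k$, do the following.

For every power of two $\rho$ with $1\le\rho\le2\max c$, sample $O(\log n)$ orders by Lemma 11. Apply Lemma 13 to each order and each possible $t$. Among the sequences found, choose a sequence $\sigma$ that minimizes $F(\sigma)/t$, and remove its members from $U$.

One of these values is the smallest power of two $\rho\ge1$ with $B(T^*[U])\le\rho Nk$. By (3) and $\mathrm{OPT}\ge N$, it satisfies $\rho=O(\beta^2k\,\mathrm{OPT}/N)$. Lemmas 11 and 12(1) show that, with probability at least $1-n^{-4}$,
$$\frac{4\beta^2F(\sigma)}{k^2}=O(\beta^6\log^3n)\cdot\frac tN\cdot\mathrm{OPT}.$$
The fractions $t/N$ sum to at most $1+\ln n$ over all iterations. Unless an iteration fails, the walks of Lemma 12(2) thus have total expected length $O(\beta^6\log^4n)\cdot\mathrm{OPT}$.

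To connect them, choose a uniformly random representative from each sequence, independently. We claim that the representatives and $r$ have a tour of expected length at most $2\beta L$.

Let $A'$ contain each customer of the class independently with probability $1/(\beta k)$, which is at most its original probability. Each sequence has at least $k$ members. So $A'$ meets the sequences independently, each with probability at least $1-e^{-1/\beta}\ge1/(2\beta)$. A uniformly chosen member of a nonempty intersection is uniform on that sequence.

Now split the representatives at random into $2\beta$ groups. By the preceding observation, each group can be coupled to be a subset of $A'$. Together with $r$, it has a tour of expected length at most $L$. Joining these tours proves the claim.

Compute an $\alpha$-approximate master tour of the representatives and $r$, and insert the walk of Lemma 12(2) at each representative. This fixes an order of all removed customers. The fewer than $\beta k$ customers left in $U$ cost at most $(\beta+1)L$ by Lemma 5(3).

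Summing over the $O(1)$ classes and using $L\le17\,\mathrm{OPT}$, we obtain expected cost
$$O(\beta^6\log^4n)\cdot\mathrm{OPT}=O(n^\varepsilon)\cdot\mathrm{OPT}.$$
Some iteration fails with probability at most $n^{-3}$. By Lemma 5(1), this adds only $O(\mathrm{OPT})$ to the expectation. Since $a\le7/\varepsilon$, the running time is polynomial. ∎

## 5 Introducing a depot (Proof of Lemma 5)

Let $d(u,v)=c(u,v)+c(v,u)$, and note that $d(u,v)\le\mathrm{TSP}(X)$ for $u,v\in X$. Put
$$Q=\sum_{u\ne v}p(u)p(v)c(u,v).$$

*Part 1.* An arc is used only if both its ends are active, so every tour has expected cost at most $Q$. For $A\ne\emptyset$ we have $\mathrm{TSP}(A)\ge|A|^{-2}\sum_{u,v\in A}c(u,v)$. Jensen's inequality gives $\mathbb E[\,|A|^{-2}\mid u,v\in A]\ge(m+2)^{-2}$. Hence $Q\le(m+2)^2\,\mathrm{POST}$.

*Part 2.* Choose $r$ to minimize $\sum_vp(v)d(r,v)$. Averaging over $r$ with weights $p(r)/m$ shows that the minimum is at most $2Q/m$.

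For $A\ne\emptyset$, attaching $r$ by a cheapest round trip gives
$$\mathrm{TSP}(A\cup\{r\})\le\mathrm{TSP}(A)+\frac1{|A|}\sum_{v\in A}d(r,v).$$
Furthermore,
$$\mathbb E\big[\,|A|^{-1}\mid v\in A\big]=\int_0^1\prod_{u\ne v}\big(1-p(u)(1-x)\big)\,dx\le\int_0^1e^{-(m-1)(1-x)}dx\le\frac1{m-1}.$$
For $m\ge2$ we conclude that
$$L\le\left(1+\frac{2(m+2)^2}{m(m-1)}\right)\mathrm{POST}\le17\,\mathrm{POST}.$$

*Part 3.* Serving every active customer by its own round trip gives $\mathrm{cost}(\sigma)\le\sum_{v\in U}p(v)d(r,v)$. On the other hand, $\mathrm{TSP}(A\cup\{r\})$ is at least the average of $d(r,v)$ over $v\in A\cap U$. By Jensen's inequality,
$$L\ge\sum_{v\in U}p(v)d(r,v)\,\mathbb E\big[\,|A\cap U|^{-1}\mid v\in A\big]\ge\frac{\sum_{v\in U}p(v)d(r,v)}{p(U)+1}.\qquad∎$$

## 6 Discussion

The bounds on the adaptivity gap in Corollary 3 still differ by a factor $(\log n)^{1/3}$. The logarithm in the lower bound comes from the most crowded layer, which even an adaptive tour has to serve. We conjecture that the lower bound gives the true order.

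Theorem 4 does not replace the quasi-polynomial algorithm of [4], because its hidden constant grows exponentially in $1/\varepsilon$. We have not settled whether a polylogarithmic ratio is possible in polynomial time. The obstacle in our approach is Lemma 13, which stores two anchors for every scale.
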